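# Metastability on All Time Scales for Truncated Heavy-Tailed Dynamical Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the recursion $X_n=X_{n-1}+\varphi_b\big(\eta_na(X_{n-1})+\eta_n\sigma(X_{n-1})Z_n\big)$ in $\mathbb R^d$, $d\ge2$. The noise is regularly varying, $\varphi_b$ truncates steps at length $b$, and $a$ is a gradient-like Morse–Smale field with any number of wells. For almost every $b$, we show that the well occupied by $X_n$ follows an explicit finite Markov chain, with an error that vanishes uniformly over all times and all small, constant or slowly decreasing, step sizes. No condition is placed on how the wells communicate. We obtain the scaling limit on every metastable time scale, sharp large deviations of every order for the stationary distribution, and a necessary and sufficient annealing condition. The results determine which minima clipped heavy-tailed stochastic gradient descent selects. They minimize an integer-valued quasi-potential, and in general they are not the widest minima.

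## 1 Introduction

The theory of metastability asks two questions about a dynamical system with small noise. The local question, which goes back to Eyring and Kramers, is how long the system needs to leave one attraction field. The global question is where the system is found at a given, possibly very large, time. For light-tailed noise, Freidlin and Wentzell [7] answered both on the logarithmic scale. Their global theory describes the stationary distribution and a hierarchy of time scales, and the same structure underlies Hajek's criterion for simulated annealing [9]. Sharp global results are more recent. Landim, Lee and Seo [14] treat all time scales for diffusions with an explicit Gibbs measure, and Berglund [1] gives a uniform-in-time reduction of light-tailed chains to finite ones.

Under regularly varying noise, one large jump can connect two wells, and the transitions take place on a single polynomial time scale [10, 11]. Annealing in that setting was studied in [16]. Truncating the steps, as gradient clipping does in stochastic gradient descent (SGD), changes the picture: a transition may now need several large jumps. Building on the sample-path large deviations of [17, 19], Wang and Rhee [21] answered the local question for such systems. They showed that the order of the exit time is set by the least number of jumps needed to exit, which they interpret as the width of the well.

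The global question has been answered only in a special case. Call a transition *typical* if it uses the least number of jumps that leaves the current well. When the graph of typical transitions is irreducible, Wang, Oh and Rhee [18] and Wang and Rhee [20] proved that, on the exit scale of the widest wells, the process converges to a Markov chain on the widest minima. For reducible graphs, [18] gives local statements in dimension one. Irreducibility is restrictive. For three or more wells in a row and small $b$, it fails unless every interior minimum is equidistant from its two barriers (Section 3.2). The long-run behavior is then decided by atypical transitions, which the limiting exit law does not see.

This paper answers the global question without irreducibility. The contributions are as follows.

- **Reduction at all times.** The process is approximated by an explicit finite Markov chain, uniformly in time and in the step-size schedule (Theorem 3.1). This gives the limit on every metastable time scale (Corollary 3.3).
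- **Stationary distribution.** We prove large deviations with exact prefactors, at every order, for the invariant measure (Theorem 3.2). No reversibility or explicit density is used.
- **Annealing.** With decreasing steps, the process forgets its initial condition if and only if one explicit series diverges (Corollary 3.4). Polynomial schedules suffice.
- **Selection of minima.** The widest minima are selected when the typical graph is irreducible. Otherwise all the stationary mass can go to a well that is arbitrarily narrow compared with the widest one. In a simple random landscape with many wells, the widest minimum is selected with vanishing probability (Corollary 3.6).

We now describe the setting and the method. Let $(Z_n)$ be independent copies of a centered random vector $Z$ with tail index $\alpha>1$, and let $\varphi_b$ be the projection onto the closed ball of radius $b$ about the origin. We consider

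$$X_0=x,\qquad X_n=X_{n-1}+\varphi_b\big(\eta_na(X_{n-1})+\eta_n\sigma(X_{n-1})Z_n\big).\tag{1.1}$$

Clipped SGD for a loss $U$ is the case $a=-\nabla U$. Put $\lambda(\eta)=\eta^{-1}\mathbf P(|Z|>1/\eta)$, which is regularly varying at $0$ with index $\alpha-1$. The approximating chain moves from well $i$ to well $j$ at step $n$ with probability $q_{ij}\,\eta_n\lambda(\eta_n)^{J_{ij}}$, where $J_{ij}$ is the least number of jumps leading from $i$ to $j$.

The main difficulty lies in the constants $q_{ij}$. A cheapest exit stays away from the boundary of its well until the last jump. An atypical transition may instead land near the stable manifold of a saddle, linger there, and jump again. Since truncation puts positive mass on a sphere, the landing distribution is singular, and it is not even clear that $q_{ij}$ is finite. We control the lingering time, uniformly in the point from which the jump is made, with the spherical maximal inequalities of Wolff [22] and Kolasa and Wolff [13].

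A second difficulty is that small errors in the rates must not accumulate over an unbounded number of transitions. A convexity argument (Theorem 3.5) shows that they do not. The splitting of the noise into small and big steps follows [11, 19], and the use of spanning forests follows [7].

Section 2 lists the assumptions and the results we quote. Section 3 states the main results and examples. Sections 4–7 contain the proofs.

## 2 Preliminaries

### 2.1 Notations and Assumptions

We write $[N]=\{1,\dots,N\}$, $|\cdot|$ for the Euclidean norm, and $B_r(x)$ for an open ball. The closed ball of radius $R$ about the origin is $\bar B_R$. The flow of $a$ is $y_t(x)$, and $H(r)=\mathbf P(|Z|>r)$. The constants $c,C>0$ may change from line to line. Throughout, $d\ge2$ and the following assumptions hold.

**Assumption 1 (Regularly Varying Noise).** $\mathbf EZ=0$, and $H$ is regularly varying with index $-\alpha<-1$. There is a measure $\nu$, charging every nonempty open set, such that $\mathbf P(Z/r\in\cdot)/H(r)\to\nu$ weakly on $\{|w|>\delta\}$ as $r\to\infty$, for each $\delta>0$. Outside a bounded set, $Z$ has a density bounded by $C|z|^{-d}H(|z|)$.

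Multivariate Student laws and isotropic stable laws with tail index above one are examples.

**Assumption 2 (Coefficients).** The field $a$ is $C^2$, and $\langle a(x),x\rangle\le-c_a|x|(1\vee|a(x)|)$ for $|x|\ge R_0$, with $c_a>0$. The matrix $\sigma(x)\in\mathbb R^{d\times d}$ is bounded, Lipschitz and everywhere invertible.

**Assumption 3 (Morse–Smale Drift).** The field $a$ has finitely many zeros, all hyperbolic. Their stable and unstable manifolds $\mathcal W^s,\mathcal W^u$ intersect transversally. Some $U\in C^1$ satisfies $\langle\nabla U,a\rangle<0$ away from the zeros.

Every orbit then converges to a zero. Let $m_1,\dots,m_N$ be the sinks, with $N\ge2$, and let $I_1,\dots,I_N$ be their attraction fields. We call all other zeros *saddles*. Set $\iota(x)=i$ on $I_i$, and $\iota(x)=0$ outside $\bigcup_iI_i$.

Fix $\kappa\in(0,1)$. A *schedule* is a positive sequence with $0\le\eta_n-\eta_{n+1}\le\eta_n^{2+\kappa}$. Constant sequences are schedules. So is $n^{-\gamma}$ from some index on, if $0<\gamma<1/(1+\kappa)$.

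### 2.2 Results from the Literature

**(A) Spherical maximal inequality** [13, 22]. Let $\mathcal M_\varrho f(b)$ be the supremum over $x$ of the average of $|f|$ on $\{v:||v-x|-b|\le\varrho\}$. Let $p=3$ if $d=2$, and $p=2$ if $d\ge3$. For all $b_0,\epsilon>0$ and $\varrho<b_0/2$,
$$\|\mathcal M_\varrho f\|_{L^p[b_0,2b_0]}\le C_{b_0,\epsilon}\,\varrho^{-\epsilon}\|f\|_{L^p(\mathbb R^d)}.$$

**(B) Inclination lemma** [15, Ch. 2, §7]. Let $z$ be a hyperbolic zero. Suppose a disc of dimension $\dim\mathcal W^u(z)$ meets $\mathcal W^s(z)$ transversally. Then its forward images contain discs arbitrarily $C^1$-close to any given compact disc in $\mathcal W^u(z)$.

**(C) Freedman's inequality** [6]. If a martingale starts at $0$, has increments bounded by $\beta$ and has predictable variation at most $v$, then $\mathbf P(\max_nM_n\ge x)\le(ev/\beta x)^{x/\beta}$.

**(D) Forest formula** [2]. Let $Q$ be a generator on $[N]$. A *forest* $T$ is an acyclic set of directed edges, with at most one edge leaving each vertex. Its $n(T)$ *roots* are the vertices without an outgoing edge, and it is a *tree* if $n(T)=1$. Write $i\rightsquigarrow j$ if the path from $i$ ends at the root $j$. Let $Q(T)$ be the product of the rates of the edges. Then
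$$\det(s-Q)=\sum_TQ(T)s^{n(T)},\qquad s(s-Q)^{-1}(i,j)=\frac{\sum_{T:\,i\rightsquigarrow j}Q(T)s^{n(T)}}{\det(s-Q)}.$$
If $Q$ is irreducible, its stationary mass at $j$ is proportional to the sum of $Q(T)$ over trees rooted at $j$.

**(E) Sector bound** [4, 8]. Every eigenvalue $z$ of a generator on $[N]$ satisfies $\operatorname{Re}z\le0$ and $|\operatorname{Im}z|\le|\operatorname{Re}z|\cot(\pi/N)$.

## 3 Main Results

The results on (1.1) hold for every $b$ outside a Lebesgue null set that depends only on $a$. This set is given by Lemmas 5.1 and 5.2.

### 3.1 Metastability Analysis

#### 3.1.1 Reduction to a Finite Chain

For $\mathbf w\in(\mathbb R^d)^k$ and $\mathbf t\in[0,\infty)^k$, let $\Phi_i^{(k)}(\mathbf w,\mathbf t)=x_k$, where
$$x_0=m_i,\qquad x_s=y_{t_s}\big(x_{s-1}+\varphi_b(\sigma(x_{s-1})w_s)\big).$$
Let $\mathbf C_i^{(k)}$ be the image of $\nu^k\times\mathrm{Leb}$ under $\Phi_i^{(k)}$, with $\mathbf C_i^{(0)}=\delta_{m_i}$. Its support $\mathcal G_i^{(k)}$ is the closure of the set reachable from $m_i$ by the flow and $k$ jumps of length at most $b$. This set is compact, forward invariant, and increasing in $k$ and $b$. Define
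$$\mathcal J_i(F)=\min\{k\ge0:\mathcal G_i^{(k)}\cap F\ne\emptyset\},\qquad J_{ij}=\mathcal J_i(\{m_j\})=\mathcal J_i(I_j),\qquad J_i=\min_{j\ne i}J_{ij}.$$
We call $J_i$ the *width* of well $i$. A path that enters $I_l$ can wait until it is arbitrarily close to $m_l$, so $J_{ij}\le J_{il}+J_{lj}$.

A pair $(i,j)$ with $i\ne j$ is an *edge* if this inequality is strict for all $l\notin\{i,j\}$. A *geodesic* is a sequence $i=i_0,\dots,i_n=j$ with distinct consecutive terms and $\sum_sJ_{i_{s-1}i_s}=J_{ij}$. The longest geodesics from $i$ to $j$ consist of edges. For an edge with $J_{ij}=k$, set
$$q_{ij}=\int\mathbb 1\big\{\Phi_i^{(k)}\big(\mathbf w,(t_1,\dots,t_{k-1},0)\big)\in I_j\big\}\,\nu^k(d\mathbf w)\,dt_1\cdots dt_{k-1}.$$
Let $Q_\lambda$ be the generator with rate $q_{ij}\lambda^{J_{ij}}$ on each edge and no other transitions. Let $Y$ be the Markov chain on $[N]$ whose $n$th step has transition matrix $\mathrm{Id}+\eta_nQ_{\lambda(\eta_n)}$.

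**Theorem 3.1. (Reduction at All Times)** *Every edge has $0<q_{ij}<\infty$. Let $K\subset I_i$ be compact, $Y_0=i$ and $l\ge1$. Then*
$$\lim_{\eta\downarrow0}\ \sup\ d_{\mathrm{TV}}\Big(\big(\iota(X_{n_1}),\dots,\iota(X_{n_l})\big),\ \big(Y_{n_1},\dots,Y_{n_l}\big)\Big)=0,$$
*where the supremum is over all $x\in K$, all schedules with $\eta_1\le\eta$, and all times $n_1\le\dots\le n_l$. Moreover, $\min_j|X_n-m_j|\to0$ in probability, uniformly over the same $x$ and schedules and over $n\ge\eta_1^{-1}\log^3(1/\eta_1)$.*

#### 3.1.2 Stationary Distribution

For a forest $T$ made of edges, let $J(T)$ be the sum of its $J_{ij}$ and $q(T)$ the product of its $q_{ij}$. Let $J_i^\circ$ be the least value of $J(T)$ over trees rooted at $i$, and let $q_i^\circ$ be the sum of $q(T)$ over the minimizers. Define
$$W_i=J_i^\circ-\min_jJ_j^\circ,\qquad c_i=\frac{q_i^\circ}{\sum_{j:W_j=0}q_j^\circ},\qquad W(x)=\min_i\big(W_i+\mathcal J_i(\{x\})\big).$$
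The *quasi-potential* $W$ is integer-valued and has compact sublevel sets.

**Theorem 3.2. (Sharp Stationary Large Deviations)** *For every small constant step size $\eta$, the recursion (1.1) has an invariant probability measure. Let $\pi^\eta$ be any such measure, and let $k\ge0$ be an integer. If $f\ge0$ is bounded and continuous, with support disjoint from $\{W<k\}$, then*
$$\lim_{\eta\downarrow0}\frac{\pi^\eta(f)}{\lambda(\eta)^k}=\sum_{i:\,W_i\le k}c_i\,\mathbf C_i^{(k-W_i)}(f)<\infty.\tag{3.1}$$
*Also, $\pi^\eta(B_r(m_i))\sim c_i\lambda(\eta)^{W_i}$ for all small $r>0$.*

The limit measure in (3.1) has support $\{W\le k\}$. Hence $\pi^\eta$ satisfies the large deviation principle with speed $\log(1/\lambda(\eta))$ and good rate function $W$. The case $k=0$ gives
$$\pi^\eta\Rightarrow\pi^0:=\sum_{i:\,W_i=0}c_i\delta_{m_i}.$$

#### 3.1.3 Time Scales and Annealing

For real $k>0$, let $\mathcal T_k$ be the set of forests that minimize $J(T)+k\,n(T)$. Define
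$$R_k(s)(i,j)=\frac{\sum_{T\in\mathcal T_k,\ i\rightsquigarrow j}q(T)s^{n(T)}}{\sum_{T\in\mathcal T_k}q(T)s^{n(T)}}.$$
For integers $k\ge0$, let $\Pi_k=R_{k+1/2}(1)$. Let $k^*$ be the least integer such that $\mathcal T_{k^*+1/2}$ consists of trees.

**Corollary 3.3. (Hierarchy of Time Scales)** *Let the step size be a constant $\eta\downarrow0$, and write $\lambda=\lambda(\eta)$. Let $x\in I_i$ and $k\in[k^*]$.*

*(a) The finite-dimensional distributions of $(X_{\lfloor t/(\eta\lambda^k)\rfloor})_{t>0}$ converge to those of a Markov process on $\{m_1,\dots,m_N\}$ started from $m_i$. Its transition matrices $\mathsf p_t$ are continuous in $t>0$ and determined by $\int_0^\infty se^{-st}\mathsf p_t\,dt=R_k(s)$.*

*(b) Suppose that $n\eta\lambda^k\to\infty$, and that either $n\eta\lambda^{k+1}\to0$ or $k=k^*$. Then $X_n\Rightarrow\sum_j\Pi_k(i,j)\delta_{m_j}$. For $k=k^*$ this limit is $\pi^0$.*

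**Corollary 3.4. (Annealing)** *Let $\eta_n\to0$ be a schedule from some index on. From every initial time and point, $X_n$ converges in law to a distribution on $\{m_1,\dots,m_N\}$. The limit is the same for all initial times and points if and only if*
$$\sum_n\eta_n\lambda(\eta_n)^{k^*}=\infty,$$
*and it is then $\pi^0$. If $H(r)\sim Cr^{-\alpha}$ and $\eta_n=n^{-\gamma}$ with $0<\gamma<1$, the condition reads $\gamma\le1/(1+k^*(\alpha-1))$.*

**Remark 1.** The exit theorem of [21] needs neither a tail density nor global conditions on the flow, so it is not a special case of these results. We do not treat manifolds of minima, exceptional thresholds, or $d=1$. The restriction $d\ge2$ enters only through (A).

#### 3.1.4 General Framework: Approximately Markov Labels

The passage from short to arbitrary times rests on the following comparison. Let $p_{n,n'}$ be the transition matrices of a time-inhomogeneous Markov chain on $[N]$. Fix $t\ge0$ and $f:[N]\to[0,1]$. Put $u_n=p_{n,t}f$ for $n\le t$, and $u_n=f$ for $t\le n\le\infty$.

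On a filtered probability space, let $0=\rho_0\le\rho_0'\le\rho_1\le\rho_1'\le\cdots$ be stopping times, with $\rho_l<\rho_l'$ whenever $\rho_l$ is finite. Let $\xi_l\in[N]$ be labels, with $\xi_0$ deterministic. Assume that $\rho_l'$ and $\xi_l$ are $\mathcal F_{\rho_l}$-measurable.

**Condition 1.** For some $\epsilon\le1/(2N)$ and $M<\infty$:

1. On $\{\rho_l<\infty\}$, for $j\ne\xi_l$, the probability $\mathbf P(\xi_{l+1}=j\mid\mathcal F_{\rho_l})$ lies between $1-\epsilon$ and $1+\epsilon$ times $p_{\rho_l,\rho_l'}(\xi_l,j)$.
2. $\mathbf P\big(n\in\bigcup_l[\rho_l',\rho_{l+1})\big)\le\epsilon$ for every $n$.
3. $\sum_n\|u_n-u_{n-1}\|_\infty\le M$.

**Theorem 3.5.** *Under Condition 1, with $\Lambda=\min\{l:\rho_l'>t\}$,*
$$|\mathbf Eu_{\rho_\Lambda}(\xi_\Lambda)-u_0(\xi_0)|\le7N(1+M)\epsilon.$$

### 3.2 Examples: Which Minima Are Selected

A *ridge landscape* is $a=-\nabla U$ with $U(x)=U_1(x_1)+\frac12\sum_{l\ge2}x_l^2$. Here $U_1$ is a smooth coercive Morse function that is quadratic near $\pm\infty$. Assumption 3 and the conditions on $a$ in Assumption 2 then hold. Number the minima from left to right. Between minima $l$ and $l+1$, let $r_l^+$ and $r_l^-$ be the lengths of the intervals on which $U_1$ rises and falls. Put
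$$\Xi_i=\sum_{l<i}(r_l^+-r_l^-).$$

**Corollary 3.6. (Selection of Minima)**

*(a) For any drift satisfying our assumptions, call an edge typical if $J_{ij}=J_i$. If $W_i=0$, no well reachable from $i$ along typical edges is wider than well $i$. If the graph of typical edges is irreducible, then $W_i=\max_jJ_j-J_i$.*

*(b) On a ridge landscape with $b<\min_lr_l^\pm$, we have $|bW_i-(\Xi_i-\min_j\Xi_j)|\le Nb$. The typical graph is reducible as soon as $|r_{i-1}^--r_i^+|>b$ for some $1<i<N$.*

*(c) Let the $r_l^\pm$ be independent and uniform on $[1,2]$. The probability that the minimum selected for small $b$ is the widest one tends to $0$ as $N\to\infty$.*

For a concrete case, take $N=4$, a small $\varepsilon>0$, and
$$(r_1^+,r_1^-,r_2^+,r_2^-,r_3^+,r_3^-)=(1,\,2,\,\varepsilon,\,2\varepsilon,\,2\varepsilon,\,\varepsilon).$$
Then $\Xi=(0,-1,-1-\varepsilon,-1)$, so $\pi^0=\delta_{m_3}$ for almost every $b<\varepsilon/4$. The field $I_3$ is a slab of thickness $4\varepsilon$, whereas $m_1$ lies at distance $1$ from the boundary of $I_1$. The heights and curvatures of the minima are free parameters. Thus $m_3$ can also be made the sharpest minimum and the one with the largest loss.

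## 4 Proof of Theorem 3.5

Write $D_n=\|u_n-u_{n-1}\|_\infty$. Note that $\Lambda\le t$ and $\{l<\Lambda\}\in\mathcal F_{\rho_l}$. On this event put $i=\xi_l$, $v=u_{\rho_l'}$ and
$$\Gamma_l=\sum_jp_{\rho_l,\rho_l'}(i,j)\,|v(j)-v(i)|.$$
Let $\mathbf E_l$ denote expectation given $\mathcal F_{\rho_l}$. Since $u_{\rho_l}=p_{\rho_l,\rho_l'}v$, item 1 gives
$$|\mathbf E_lv(\xi_{l+1})-u_{\rho_l}(i)|\le\epsilon\Gamma_l.\tag{4.1}$$
Items 2 and 3 give $\mathbf E\sum_l\|u_{\rho_{l+1}}-u_{\rho_l'}\|_\infty\le M\epsilon$. By telescoping,
$$|\mathbf Eu_{\rho_\Lambda}(\xi_\Lambda)-u_0(\xi_0)|\le M\epsilon+\epsilon\,\mathbf E\sum_{l<\Lambda}\Gamma_l.\tag{4.2}$$

To bound the last sum, consider $\Psi(v,j)=\sum_{m\in[N]}|v(j)-v(m)|\in[0,N]$. In $\mathbf E_l\Psi(v,\xi_{l+1})$, the term $m=i$ is at least $(1-\epsilon)\Gamma_l$. By Jensen's inequality and (4.1), every other term is at least $|v(i)-v(m)|-\epsilon\Gamma_l-\|u_{\rho_l}-v\|_\infty$. Since $\Psi$ is $2N$-Lipschitz in $v$,
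$$\mathbf E_l\Psi(u_{\rho_{l+1}},\xi_{l+1})-\Psi(u_{\rho_l},\xi_l)\ge(1-N\epsilon)\Gamma_l-3N\,\mathbf E_l\sum_{\rho_l<n\le\rho_{l+1}}D_n.$$
Summing over $l<\Lambda$ gives $\mathbf E\sum_{l<\Lambda}\Gamma_l\le2N(1+3M)$. Inserting this in (4.2) proves the theorem. ∎

## 5 Proof of Theorem 3.1

### 5.1 Technical Lemmas for the Flow

A function $\gamma:[0,t]\to\mathbb R^d$ is an *$\epsilon$-orbit* if $|\gamma(s')-y_{s'-s}(\gamma(s))|\le\epsilon$ whenever $0\le s'-s\le1$. Gronwall's inequality, Assumption 2 and the stability of the sinks give the following standard facts for small $\epsilon$.

- **(F1)** For $R>R_0$, an $\epsilon$-orbit started in $\bar B_R$ stays in $\bar B_{R+1}$, and $|\gamma(s)-y_s(\gamma(0))|\le Ce^{Cs}\epsilon$.
- **(F2)** Given $r>0$ and a compact $K\subset I_i$, the $\epsilon$-orbits from $K$ stay in a fixed compact subset of $I_i$, and they stay in $B_r(m_i)$ after a bounded time. Those started within $\epsilon$ of $m_i$ never leave $B_r(m_i)$.

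At a saddle $z$, let $A_z=Da(z)$, and split $v=v^u+v^s$ along its unstable and stable subspaces $E^u,E^s$. Choose norms in which $e^{A_z}$ strictly expands $E^u$ and contracts $E^s$, and put $\psi(v)=\|v^u\|-\|v^s\|$. There are $\epsilon_z>0$ and $\vartheta>1$ such that
$$\psi(v)>0,\quad|v'-e^{A_z}v|\le\epsilon_z|v|\quad\Longrightarrow\quad\psi(v')\ge\vartheta\psi(v).\tag{5.1}$$
Fix disjoint closed balls $\mathcal N_z$ centered at the saddles and containing no other zero. Take them so small that $|v(1)-e^{A_z}v(0)|\le\epsilon_z|v(0)|/2$ whenever $\dot v=A(t)v$ with $A(t)$ in the convex hull of $Da(\mathcal N_z)$.

The points whose backward orbit stays in $\mathcal N_z$ form a compact subset $\mathcal W^u_{\rm loc}(z)$ of $\mathcal W^u(z)$. We need one more fact.

- **(F3)** Suppose that $\epsilon_n$-orbits, with $\epsilon_n\to0$, start at points tending to $z$ and end no later than their first exit from $\mathcal N_z$. Then every limit of their endpoints lies in $\mathcal W^u_{\rm loc}(z)$.

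Indeed, by (F1), the limit is $z$ if the durations are bounded, and its backward orbit stays in $\mathcal N_z$ if they diverge.

The first lemma says that small noise cannot replace a jump.

**Lemma 5.1.** *For all but countably many $b$ the following holds. Given $k\ge0$ and $\zeta>0$, there is $\epsilon_0>0$ with this property. If a path starts within $\epsilon_0$ of $m_i$ and consists of at most $k+1$ $\epsilon_0$-orbits, each starting within distance $b$ of the end of the previous one, then it ends within $\zeta$ of $\mathcal G_i^{(k)}$.*

*Proof.* **Step 1.** Suppose that $\epsilon_n$-orbits, with $\epsilon_n\to0$, have initial points tending to $x$ and endpoints tending to $x'$. We claim that $(x,x')$ is a limit of pairs $(x'',y_t(x''))$ with $t\ge0$.

Let $O$ be the union of the forward images of an open neighborhood of $x$. We must show that $x'\in\bar O$. The set $O$ is open and forward invariant. If it meets $\mathcal W^s(z)$, then (B) gives $\mathcal W^u(z)\subset\bar O$. By (B) and transversality, $O$ then also meets every $\mathcal W^s(z')$ that intersects $\mathcal W^u(z)$.

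We pass to subsequences freely. If the durations are bounded, then $x'=y_t(x)$ for some $t$. Otherwise the $\epsilon_n$-orbits pass through points tending to $z=\lim_ty_t(x)$, and $O$ meets $\mathcal W^s(z)$. If $z$ is a sink, then $x'=z\in\bar O$ by (F2).

If $z$ is a saddle, (F3) shows that either $x'\in\mathcal W^u(z)$, or the orbits leave $\mathcal N_z$ at points tending to some $x_1\in\mathcal W^u(z)\setminus\{z\}$. In the second case, bounded remaining durations again give $x'\in\mathcal W^u(z)$. Unbounded ones bring the orbits close to $z'=\lim_ty_t(x_1)$, where $U(z')<U(z)$ and $O$ meets $\mathcal W^s(z')$. We then repeat the argument at $z'$. There are finitely many zeros, so the claim follows.

**Step 2.** Write $\mathcal G(b)=\mathcal G_i^{(k)}$. For each rational point $x$, the function $b\mapsto\operatorname{dist}(x,\mathcal G(b))$ is monotone. Exclude its discontinuities, for all $x,i,k$. For the remaining $b$ we have $\mathcal G(b)=\bigcap_{b'>b}\mathcal G(b')$.

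Suppose the lemma fails at such a $b$. Take violating paths with $\epsilon_0\to0$. By (F1), we may assume that they have the same number of pieces and that the ends of all pieces converge. The first piece ends at $m_i$ in the limit, by (F2). By Step 1, each later piece can be replaced by a true orbit with almost the same ends. So the limiting endpoint lies in $\mathcal G(b')$ for every $b'>b$, hence in $\mathcal G(b)$. This is a contradiction. ∎

The second lemma says that a truncated jump rarely lands at a point that relaxes slowly. Let
$$S_t(R,r)=\{x\in\bar B_R:\ |y_s(x)-m_j|\ge r\text{ for all }j\text{ and all }s\le t\}.$$
Let $\omega_b$ be the sum of Lebesgue measure on $\bar B_b$ and normalized surface measure on $\partial\bar B_b$.

**Lemma 5.2.** *For almost every $b$ and all $R,r>0$, there are $c,C$ such that*
$$\sup_{x\in\mathbb R^d}\omega_b\big(S_t(R,r)-x\big)\le Ce^{-ct}\qquad\text{for all }t\ge0.$$

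*Proof.* By monotonicity it suffices to treat rational $R>R_0$ and $r<1$, and large integers $t$. Let $D>0$ bound $\|Da\|$ and $|\operatorname{div}a|$ on $\bar B_{R+1}$.

**Volume.** Suppose that two orbits stay in $\mathcal N_z$ for time $s$, and that their initial points differ by a vector of $E^u$. By (5.1), this vector has length at most $C\vartheta^{-s}$. By Fubini's theorem, the points that stay in $\mathcal N_z$ for time $s$ have volume at most $C\vartheta^{-s}$.

Call a segment $y_{[n,n+1]}(x)$ *free* if it is not contained in the interior of any $\mathcal N_z$. By compactness, a free segment that starts in $S_0(R,r)$ lowers $U$ by a fixed amount. So an orbit from $S_t(R,r)$ has at most $n_0$ free segments in $[0,t]$, where $n_0$ does not depend on $t$.

Take an integer $M\ge2$ and put $v=\lfloor t/M^{n_0+1}\rfloor$. One of the intervals $[M^lv,M^{l+1}v]$, $0\le l\le n_0$, contains no free segment, so the orbit spends it in a single $\mathcal N_z$. Since $\det Dy_s\ge e^{-Ds}$ on $\bar B_R$, a large fixed $M$ gives
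$$\operatorname{Leb}S_t(R,r)\le C\sum_{l\le n_0}e^{DM^lv}\,\vartheta^{-(M-1)M^lv}\le Ce^{-ct}.$$

**Spheres.** Let $\varrho_t=re^{-Dt}/2$. The $\varrho_t$-neighborhood of $S_t(R,r)$ lies in $S_t'=S_t(R+1,r/2)$. In polar coordinates about $x$, it follows that the surface part of $\omega_b(S_t(R,r)-x)$ is at most $G_t(b):=\mathcal M_{\varrho_t}\mathbb 1_{S_t'}(b)$, for every $x$.

Apply (A) with a small $\epsilon$, together with the volume bound for $S_t'$. This gives $\|G_t\|_{L^p[b_0,2b_0]}\le Ce^{-2c't}$ for some $c'>0$. Therefore $\sum_te^{c't}G_t(b)<\infty$ for almost every $b$. ∎

From now on, $b$ satisfies the conclusions of both lemmas.

### 5.2 Technical Lemmas for the Noise

Given a reference step size $\eta$, put
$$\lambda=\lambda(\eta),\qquad L=\log^3(1/\eta),\qquad\ell=\ell(\eta)=\lceil L/\eta\rceil.$$
In Lemma 5.3 and Section 5.3, the step sizes are arbitrary numbers in $[\eta(1-\eta^{\kappa/2}),\eta]$, and all estimates are uniform in them. For small $\eta$, this covers the first $L^C/\eta$ steps of any schedule with $\eta_1=\eta$.

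Fix $0<\delta<b/(2\sup\|\sigma\|)$. Step $n$ is *big* if $\eta|Z_n|>\delta$, and *quiet* otherwise. Big steps occur independently, with probability
$$p_\delta=H(\delta/\eta)\sim\delta^{-\alpha}\eta\lambda.$$
The *quiet chain* $\hat X$ is driven by copies of $\hat Z$, which is $Z$ conditioned on $\eta|Z|\le\delta$. On compact sets it is not truncated when $\eta$ is small. We identify it with the path $s\mapsto\hat X_{\lfloor s/\eta\rfloor}$.

**Lemma 5.3.** *Run the quiet chain for at most $L^C/\eta$ steps. Uniformly over initial points in a compact set:*

*(a) for some $\theta>0$, it is an $\eta^\theta$-orbit with probability $1-O(\eta^\theta)$;*

*(b) given $\epsilon,A>0$, if $\delta$ is small enough, it is an $\epsilon$-orbit with probability $1-O(\eta^A)$;*

*(c) given $r,A>0$, if $\delta$ is small enough, then with probability $1-O(\eta^A)$ it stays in a single ball $B_r(m_j)$ from step $\ell$ on.*

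*Proof.* Let the initial points lie in $\bar B_R$, with $R>R_0$. Choose $1<\alpha'<\alpha\wedge2$ and set $\theta_0=(\alpha'-1)\wedge(\kappa/2)$. Since $\mathbf EZ=0$ and $\mathbf E|Z|^{\alpha'}<\infty$,
$$|\mathbf E\hat Z|+\eta\,\mathbf E|\hat Z|^2\le C_\delta\,\eta^{\theta_0}.\tag{5.2}$$

**(a), (b).** Consider a window of $\lceil3/\eta\rceil$ steps started in $\bar B_{R+1}$ and stopped on leaving $\bar B_{R+2}$. By (5.2), the accumulated noise is $O(\eta^{\theta_0})$ plus a martingale $M$. This martingale has increments at most $2\delta\sup\|\sigma\|$ and predictable variation $O(\eta^{\theta_0})$. By Gronwall's inequality, the distance from the flow is at most $C\max|M|+O(\eta^{\theta_0})$, with $C$ independent of $\delta$.

Doob's inequality gives $\mathbf P(\max|M|>\eta^{\theta_0/4})=O(\eta^{\theta_0/2})$. For fixed $\epsilon'>0$, (C) applied to each coordinate gives $\mathbf P(\max|M|>\epsilon')=O(\eta^{c\epsilon'/\delta})$, with $c$ independent of $\delta$. Apply these bounds to the $O(L^C)$ windows that start at multiples of $\lfloor1/\eta\rfloor$. Until one of them fails, (F1) keeps the starting points in $\bar B_{R+1}$. This proves (b), and (a) with $\theta=\theta_0/5$.

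**(c).** We may assume that the closure of $B_r(m_j)$ lies in $I_j$. Call a point *good* if it has a neighborhood from which, for all small $\eta$, the chain enters $\bigcup_jB_r(m_j)$ within $C\eta^{-1}\log(1/\eta)$ steps with probability at least $c$. Good points form an open set containing the sinks, and $c,C$ can be chosen uniformly near any compact set of good points. By (a), $x$ is good if some $y_t(x)$ is. So it suffices to show that every saddle is good.

Suppose not, and let $z$ minimize $U$ among the saddles that are not good. Then all points of $\mathcal W^u(z)\setminus\{z\}$ are good. By (a) and (F3), we reach a contradiction if the chain started near $z$ leaves $\mathcal N_z$ within $C\eta^{-1}\log(1/\eta)$ steps with probability bounded below.

To show this, we adapt the coupling of Jin et al. [12]. Run two copies $\hat X,\hat X'$ from the same point near $z$. Give them independent noise at the first step and identical noise afterwards, and let $\Delta_n=\hat X_n-\hat X_n'$. Since $\nu$ has full support and $\sigma(z)$ is invertible, $\psi(\Delta_1)\ge\eta$ with probability at least $c$. While both copies are in $\mathcal N_z$,
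$$\Delta_n-\Delta_{n-1}=\eta_nA_n\Delta_{n-1}+\eta_n\big(\sigma(\hat X_{n-1})-\sigma(\hat X'_{n-1})\big)\hat Z_n,$$
with $A_n$ in the convex hull of $Da(\mathcal N_z)$.

Consider a window of $\lfloor1/\eta\rfloor$ steps with initial difference $v\neq0$. Stop if a copy exits or if $|\Delta_n|>C_1|v|$. By (5.2) and Doob's inequality, the partial sums of the noise terms stay below $\eta^\theta|v|$ with probability $1-O(\eta^\theta)$. On this event, Gronwall's inequality excludes the second kind of stopping if $C_1$ is large. Unless a copy exits, the final difference $v'$ then satisfies $|v'-e^{A_z}v|\le\epsilon_z|v|$.

By (5.1), $\psi(\Delta)$ is thus multiplied by at least $\vartheta$ in each window. Hence one copy exits within $C\log(1/\eta)$ windows, with probability at least $c-o(1)$. The copies have the same law, so each exits with probability at least $c/3$. Every point is therefore good.

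By the Markov property, the chain remains in $\bar B_{R+1}\setminus\bigcup_jB_r(m_j)$ for $\ell/2$ steps with probability at most $e^{-c\log^2(1/\eta)}$. Now (b), (F1) and (F2) give (c). ∎

**Lemma 5.4.** *There is $\beta>0$ such that $V(x)=e^{\beta|x|}$ satisfies, for all $x$ and all small $\eta_1$,*
$$\mathbf E_xV(X_1)\le(1-c\eta_1)V(x)+C\eta_1.\tag{5.3}$$
*For fixed $r,C_0>0$, we have $\mathbf P\big(X_n\notin\bigcup_jB_r(m_j)\big)\to0$ as $\eta_1\to0$. This is uniform over schedules, over $n\ge\ell(\eta_1)$, and over initial laws with $\mathbf EV(X_0)\le C_0$.*

*Proof.* Write $\eta=\eta_1$ and $\Delta=X_1-x$. On bounded sets, (5.3) follows from $|\Delta|\le b$ and $\mathbf E|\Delta|\le C\eta$.

For $|x|\ge R_0$, let $v=\varphi_b(\eta a(x))$ and $s=|v|$. Then $s\ge c_a\eta$ and $\langle v,x\rangle\le-c_as|x|$. Since $|\Delta-v|\le2b\wedge C\eta|Z|$, dominated convergence gives $\mathbf E|\Delta-v|^2=o(\eta)$. Hence $\mathbf E|\Delta|^2\le3bs$.

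Next, $|\mathbf E\Delta-v|=o(s)$ uniformly in $x$. If $s>b/2$, this follows from $\mathbf E|\Delta-v|\le C\eta$. If $s\le b/2$, it follows from $\mathbf EZ=0$, because $\Delta-v=\eta\sigma Z$ unless $\eta|\sigma Z|>b/2$.

We have $|x+\Delta|-|x|\le\langle\Delta,x\rangle/|x|+|\Delta|^2/(2|x|)$. So, for $\beta b\le1$,
$$\frac{\mathbf E_xV(X_1)}{V(x)}\le1-\beta s\Big(\frac{c_a}2-\frac{3b}{2|x|}-3b\beta\Big).$$
For small $\beta$ and large $|x|$ this proves (5.3).

By (5.3), the laws of the $X_n$ are uniformly tight. Given $n\ge\ell(\eta_1)$, let $n'<n$ be the largest index with $n-n'\ge\ell(\eta_{n'+1})$. Then $n-n'\le2\ell(\eta_{n'+1})$. With reference step size $\eta_{n'+1}$, all steps in $(n',n]$ are quiet with probability $1-o(1)$. Lemma 5.3(c) now gives the second assertion. ∎

### 5.3 Transitions within One Block

Fix a closed set $F$ and an integer $k_0\ge\max_{i,j}J_{ij}$. The set $F$ is needed only in Section 6. We choose constants in the following order.

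1. Choose $\zeta>0$ so that each $\mathcal G_i^{(k)}$, $k\le k_0$, has distance either $0$ or more than $2\zeta$ from $F$, and likewise from each $m_j$.
2. Take $\epsilon_0$ from Lemma 5.1, valid for all $k\le k_0$.
3. Take $r\le\epsilon_0\wedge\zeta$ so small that $B^i:=B_r(m_i)$ has closure in $I_i$. Put $B=\bigcup_iB^i$.
4. Take $\epsilon\le\epsilon_0$ so small that, by (F1), paths from $B$ made of $\epsilon$-orbits and $k_0$ jumps stay in a fixed ball.
5. Take $\delta$ so small that Lemma 5.3(b) and (c) hold on that ball with $A=\alpha k_0$. Require also that $\delta\sup\|\sigma\|\le\epsilon_0$, and that inserting one jump of this size into a true orbit in the ball gives an $\epsilon_0$-orbit.

Set $h=h(\eta)=\lceil L^{k_0+1}/\eta\rceil$ and $\bar n=(k_0+1)h$.

Consider a run of at most $\bar n$ steps from $B$, conditioned on the times of its big steps, of which there are at most $k_0$. Call it *tame* if every stretch of quiet steps satisfies the conclusions of Lemma 5.3(b) and (c). The conditional probability that it is not tame is $O(\eta^{\alpha k_0})=o(\lambda^{k_0})$. Tame runs have two properties.

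- **(T1)** If the run has made $k$ big steps since a visit to $B^i$, it can be in $B^j$ only if $k\ge J_{ij}$, and in $F$ only if $k\ge\mathcal J_i(F)$.
- **(T2)** After $\ell$ consecutive quiet steps, the run stays in one $B^j$ until the next big step.

For $g=(g_0,\dots,g_k)$, let $X^g$ be the endpoint of a run from $x\in B^i$ whose quiet stretches have lengths $g_0,\dots,g_k\ge0$ and are separated by $k$ big steps.

**Lemma 5.5.** *Let $1\le k\le k_0$. In the sums below, the lengths not summed over may depend on the others, provided they are at least $\ell$ and the run has at most $\bar n$ steps. The limits, as $\eta\to0$, are uniform in these choices and in $x\in B^i$.*

*(a) If $(i,j)$ is an edge and $k=J_{ij}$, then $0<q_{ij}<\infty$ and*
$$\eta^{k-1}\sum_{g_1,\dots,g_{k-1}<2\ell}\mathbf P(X^g\in B^j)\to\delta^{\alpha k}q_{ij}.$$

*(b) Suppose that $\mathcal J_i(F)\ge k$, and that $J_{il}+\mathcal J_l(F)>k$ for all $l\ne i$. For bounded continuous $f\ge0$ supported in $F$,*
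$$\eta^k\sum_{g_1,\dots,g_k<2\ell}\mathbf Ef(X^g)\to\delta^{\alpha k}\,\mathbf C_i^{(k)}(f)<\infty.$$

*Proof.* **Domination.** By Assumption 1 and Potter's bound, the law of $\eta Z$ at a big step has density at most $C(1+|w|)^{-d-1}$. So the displacement at a big step has law at most $C\omega_b$, uniformly over starting points in a compact set.

By Lemma 5.2, the step lands in $S_t(R,r/2)$ with probability at most $Ce^{-ct}$, where $\bar B_R$ contains all landing points. Suppose it lands elsewhere, and let $t\le c_1\log(1/\eta)$ with $c_1$ small. By (F1), every $\eta^\theta$-orbit from the landing point enters $B$ by time $t$. Taking $t=\min\{\eta g_s,c_1\log(1/\eta)\}$ and using Lemma 5.3(a), we obtain
$$\mathbf P(\text{stretch }s\text{ avoids }B\mid\text{the run before big step }s)\le C(e^{-c\eta g_s}+\eta^c).\tag{5.4}$$

Let $k'=k-1$ in (a) and $k'=k$ in (b). A tame run that contributes to the sum must avoid $B$ in stretches $1,\dots,k'$. Indeed, suppose that it visits $B^l$ in stretch $s$. In (a), (T1) gives $J_{il}\le s<k$ and $J_{lj}\le k-s<k$, which is impossible for an edge. In (b), it gives $J_{il}\le s$ and $\mathcal J_l(F)\le k-s$, contrary to the hypothesis.

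Write the normalized sum as an integral over $(t_1,\dots,t_{k'})$, with $g_s=\lfloor t_s/\eta\rfloor$. By (5.4) and the Markov property, the integrand is at most $Ce^{-c\sum_st_s}+C\eta^c$. The domain has volume $O(L^k)$, so the second term is negligible and dominated convergence applies.

**The limit.** By Lemma 5.3(a) and (F2), the position before the first big step tends to $m_i$ in probability. The big values of $\eta Z$ converge in law to independent vectors $\mathbf w=(w_s)$, each with law $\delta^\alpha\nu|_{\{|w|>\delta\}}$. For fixed $t_s$, the quiet stretches converge to the flow. In (b), the integrand therefore tends to $\mathbf Ef(\Phi_i^{(k)}(\mathbf w,\mathbf t))$.

In (a), the position after the last big step converges in law to $\Phi_i^{(k)}(\mathbf w,(t_1,\dots,t_{k-1},0))$. The bound $C\omega_b$ on the last displacement passes to the limit. By Lemma 5.2, the limit thus lies in $\bigcup_lI_l$ almost surely. By (F2), the integrand tends to the probability that it lies in $I_j$.

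It remains to remove the restrictions $|w_s|>\delta$. If some $|w_s|\le\delta$, that jump can be absorbed into an $\epsilon_0$-orbit, or into the initial point if $s=1$. By Lemma 5.1, the path then stays within $\zeta$ of $\mathcal G_i^{(k-1)}$ forever. It cannot converge to $m_j$ in (a), or meet $F$ in (b). This identifies the limits and shows that they are finite.

Finally, the set of parameters that defines $q_{ij}$ is open and nonempty, so $q_{ij}>0$. ∎

Let $\rho^*=\min\{n\in\{h,2h,\dots\}:X_n\in B\}$. From now on, $p_{n,n'}$ denotes the transition matrices of $Y$.

**Proposition 5.6.** *Let $\rho$ be either $\rho^*$ or $\min\{n\ge h:X_n\in B\}$. For $j\ne i$, uniformly in $x\in B^i$,*
$$\mathbf P_x(\rho<\infty,\ X_\rho\in B^j)=(1+o(1))\,p_{0,h}(i,j).$$
*Moreover, $\mathbf P_x(\rho^*>\bar n)=o(\lambda^{k_0})$.*

*Proof.* For $k\le k_0$, the probability of more than $k$ big steps by time $\bar n$ is at most $(\bar np_\delta)^{k+1}=o(\lambda^k)$. If there are at most $k_0$ big steps, one of the $k_0+1$ blocks of length $h$ is entirely quiet. On a tame run, (T2) then gives $\rho\le\rho^*\le\bar n$. This proves the second assertion.

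Let $k=J_{ij}$, and let $n$ be the length of the longest geodesics from $i$ to $j$. We show that both probabilities are asymptotic to
$$\frac{(\eta h)^n}{n!}\,\lambda^k\sum_{\text{longest geodesics}}\ \prod_{s=1}^nq_{i_{s-1}i_s}.\tag{5.5}$$
For $Y$, sum over the sequences of edges it can follow. Since $\eta h\to\infty$ grows only like a power of $\log(1/\eta)$, the sequences of least cost dominate, and among them the longest.

For $X$, we may restrict to tame runs with at most $k$ big steps by time $\bar n$. By (T1), the event requires exactly $k$ big steps, all made by time $\rho$. Group them into clusters, joining consecutive big steps that are separated by fewer than $2\ell$ quiet steps.

By (T2), the run rests in some ball $B^{i_s}$ between clusters $s$ and $s+1$. By (T1) and the triangle inequality, the labels $i,i_1,i_2,\dots,j$ form a geodesic, and cluster $s$ has exactly $J_{i_{s-1}i_s}$ big steps. In particular, there are at most $n$ clusters.

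There are $O(h^{n'}\ell^{k-n'})$ sets of $k$ times with $n'$ clusters, and each has probability $(1+o(1))p_\delta^k$. Since $L^k=o(\eta h)$, the sets with $n'<n$ are negligible compared with (5.5). So are the sets with $n$ clusters in which some cluster starts within $4k\ell$ of $0$, of $h$, or of the start of another cluster.

In all remaining cases $X_h\in B$. Hence $\rho=h$, and all clusters lie in $[1,h]$. Their starting times $\tau_1<\dots<\tau_n$ can be chosen in $(1+o(1))h^n/n!$ ways.

Fix these times and a longest geodesic, whose consecutive pairs are edges. Cut the run at the times $\tau_s-\ell-1$, $2\le s\le n$, at which it must be in $B^{i_{s-1}}$. Sum over the gaps inside the clusters, from the last cluster to the first. The Markov property and Lemma 5.5(a) give
$$(1+o(1))\,\eta^{n-k}\delta^{\alpha k}\prod_sq_{i_{s-1}i_s}.$$
Multiplying by $p_\delta^kh^n/n!$ and summing over the longest geodesics yields (5.5). ∎

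### 5.4 Technical Lemmas for $Q_\lambda$

The next lemma is a form of the multiple-time-scale decomposition of Coderch, Willsky, Sastry and Castañon [3]. We include a short proof.

**Lemma 5.7.** *There are real matrices $P_k(\lambda)$ and $A_k(\lambda)$, $k\in[k^*]$, analytic near $\lambda=0$, with the following properties for small $\lambda>0$.*

*(a) The $P_k$ are spectral projections of $Q_\lambda$ for disjoint sets of eigenvalues, and $P_{k^*}\ne0$. Every row of $P_\infty:=\mathrm{Id}-\sum_kP_k$ is the stationary law of $Q_\lambda$.*

*(b) $A_k$ commutes with $P_k$, and $Q_\lambda P_k=\lambda^kA_kP_k$. All eigenvalues of $A_k(0)$ have negative real part.*

*(c) $\Pi_k=P_\infty(0)+\sum_{k<l\le k^*}P_l(0)$ for $0\le k\le k^*$, and $R_k(s)=\Pi_k+s(s-A_k(0))^{-1}P_k(0)$ for $k\in[k^*]$.*

*Proof.* For real $k>0$, let $e_k=\min_T(J(T)+k\,n(T))$. By (D), as $\lambda\to0$,
$$\lambda^{-e_k}\det(\lambda^ks-Q_\lambda)\to d_k(s):=\sum_{T\in\mathcal T_k}q(T)s^{n(T)},\qquad s(s-\lambda^{-k}Q_\lambda)^{-1}\to R_k(s).\tag{5.6}$$
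By Hurwitz's theorem, the roots of $d_k$ are limits of eigenvalues of $\lambda^{-k}Q_\lambda$. By (E), the nonzero ones have negative real part. If there are any, the sum of the roots is nonzero, so the two highest powers of $s$ in $d_k$ are consecutive. Two forests in $\mathcal T_k$ then have root numbers differing by one, which forces $k$ to be an integer.

The function $k\mapsto e_k$ is concave and piecewise linear. Its slope is $N$ for $k<1$ and $1$ for large $k$. At $k$, the slope drops by the number of nonzero roots of $d_k$, and the last drop is at $k^*$. So $d_1,\dots,d_{k^*}$ have $N-1$ nonzero roots in total. These account for all nonzero eigenvalues of $Q_\lambda$.

Define
$$P_k=\frac1{2\pi\mathrm i}\oint(s-\lambda^{-k}Q_\lambda)^{-1}ds,\qquad A_k=\frac1{2\pi\mathrm i}\oint s(s-\lambda^{-k}Q_\lambda)^{-1}ds-(\mathrm{Id}-P_k).$$
The contour is fixed, lies in the open left half-plane, and surrounds the nonzero roots of $d_k$. By (D), the integrands are ratios of polynomials in $(s,\lambda)$ whose denominators do not vanish on the contour at $\lambda=0$. This gives analyticity, (a) and (b).

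Finally, $s(s-\lambda^{-k}Q_\lambda)^{-1}=P_\infty+\sum_ls(s-\lambda^{l-k}A_l)^{-1}P_l$. Letting $\lambda\to0$ and comparing with (5.6), at half-integer and at integer $k$, gives (c). ∎

By (b), there is a Euclidean norm $|\cdot|_k$ such that
$$|(\mathrm{Id}+sA_k(\lambda))v|_k\le(1-cs)|v|_k\qquad\text{for all small }s,\lambda\ge0.\tag{5.7}$$

**Lemma 5.8.** *Item 3 of Condition 1 holds for $Y$ with one constant $M$, for all $t$, all $f$ and all schedules with small $\eta_1$.*

*Proof.* The function $\lambda(\cdot)$ is a product of two monotone functions, and its variation on $[\eta/2,\eta]$ is at most $3\lambda(\eta)$. Its total variation on $(0,\eta]$ therefore tends to $0$ with $\eta$.

Put $\lambda_n=\lambda(\eta_n)$, $\lambda_0=\lambda_1$ and $v_n^{(k)}=|P_k(\lambda_n)u_n|_k$. For $n\le t$ we have $u_{n-1}=(\mathrm{Id}+\eta_nQ_{\lambda_n})u_n$. By (5.7) and the Lipschitz continuity of $P_k$,
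$$v_{n-1}^{(k)}\le(1-c\eta_n\lambda_n^k)\,v_n^{(k)}+C|\lambda_n-\lambda_{n-1}|.\tag{5.8}$$
Summing gives $\sum_{n\le t}\eta_n\lambda_n^kv_n^{(k)}\le C$. The claim follows because $\|u_n-u_{n-1}\|_\infty\le C\sum_k\eta_n\lambda_n^kv_n^{(k)}$. ∎

### 5.5 Proof of Theorem 3.1 via Approximately Markov Labels

The statement about $q_{ij}$ is in Lemma 5.5, and the last statement of the theorem is in Lemma 5.4. It remains to prove the total variation bound.

Lemma 5.3(a) and (F2) give the following short-time fact. Started in a compact subset of $I_i$, with probability $1-o(1)$, the process $X$ stays in a fixed compact subset of $I_i$ for $h$ steps and ends in $B^i$. During the same time, $Y$ moves with probability $o(1)$. For a single observation time we may therefore assume that $x\in B^i$.

Define $\rho_0=0$ and
$$\rho_l'=\rho_l+h(\eta_{\rho_l+1}),\qquad\rho_{l+1}=\min\{n\ge\rho_l':X_n\in B\},\qquad\xi_l=\iota(X_{\rho_l}).$$
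If $\rho_{l+1}=\infty$, set $\xi_{l+1}=\xi_l$. A shifted schedule is again a schedule. So Proposition 5.6, Lemma 5.4 and Lemma 5.8 verify the three items of Condition 1, with $\epsilon\to0$ as $\eta_1\to0$. By Theorem 3.5,
$$\mathbf Eu_{\rho_\Lambda}(\xi_\Lambda)=\mathbf Ef(Y_t)+o(1),$$
uniformly in $t$, $f$ and the schedule.

By item 2, $\mathbf P(\rho_\Lambda>t)\le\epsilon$. On the complement, $t-\rho_\Lambda<h(\eta_{\rho_\Lambda+1})$. The short-time fact then gives $u_{\rho_\Lambda}=f+o(1)$, and $\iota(X_t)=\xi_\Lambda$ with probability $1-o(1)$. This proves the bound for one time.

By the short-time fact and Lemma 5.4, there is a compact $K'\subset\bigcup_jI_j$ with $\sup_n\mathbf P(X_n\notin K')\to0$. The bound for several times follows by induction, using the Markov property and the one-time bound on the compact sets $K'\cap I_j$. ∎

## 6 Proof of Theorem 3.2

By (D), the stationary law $\pi_\lambda$ of $Q_\lambda$ satisfies $\pi_\lambda(i)\sim c_i\lambda^{W_i}$. The balance equation at $j$ gives $\pi_\lambda(i)Q_\lambda(i,j)\le C\pi_\lambda(j)\lambda^{J_j}$. Hence
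$$W_j+J_j\le W_i+J_{ij}\qquad(i\ne j),\tag{6.1}$$
first for edges, and then for all pairs by following a longest geodesic.

An invariant measure exists by (5.3) and the Feller property. We use the constants of Section 5.3, with $F=\operatorname{supp}f$ and $k_0\ge2k$.

**Return times.** By (5.3) and the Cauchy–Schwarz inequality, for small $\eta$ and all $x$,
$$\mathbf E_x\big[\sqrt{V(X_h)};\,X_h\notin B\big]\le\mathbf P_x(X_h\notin B)^{1/2}\big(e^{-c\eta h}V(x)+C\big)^{1/2}\le\tfrac12\sqrt{V(x)}.$$
The last inequality is immediate outside a fixed compact set, and follows from Lemma 5.4 inside it. Iterating gives $\mathbf P_x(\rho^*>lh)\le2^{-l}\sqrt{V(x)}$.

Combine this with Proposition 5.6 and the Cauchy–Schwarz inequality, and recall that $\mathbf P_x(\rho^*=h)\to1$. Uniformly in $x\in B$, we obtain
$$\mathbf E_x[\rho^*/h;\ \rho^*>\bar n]=o(\lambda^k),\qquad\mathbf E_x[\rho^*/h]\to1.\tag{6.2}$$
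Since $\rho^*$ is finite from every point, decomposing at the last visit to $B$ gives Kac's formula. For bounded measurable $\phi$,
$$\pi^\eta(\phi)=\int_B\pi^\eta(dx)\,K_\phi(x),\qquad K_\phi(x)=\mathbf E_x\sum_{l=1}^{\rho^*/h}\phi(X_{lh}).\tag{6.3}$$

**Masses of the wells.** Taking $\phi=1$ gives $\pi^\eta(B)\to1$. Taking $\phi=\mathbb 1_{B^j}$ shows that the vector $(\pi^\eta(B^i))_i$ is invariant for a stochastic matrix whose $(i,j)$ entry is an average of $\mathbf P_x(X_{\rho^*}\in B^j)$ over $x\in B^i$.

By Proposition 5.6, the off-diagonal entries of this matrix are $1+o(1)$ times those of $(\mathrm{Id}+\eta Q_\lambda)^h$, whose stationary law is $\pi_\lambda$. The tree formula in (D) involves only sums of products of off-diagonal entries (compare [7, Ch. 6, §3]). Therefore
$$\pi^\eta(B^i)\sim\pi_\lambda(i)\sim c_i\lambda^{W_i}.\tag{6.4}$$

**Excursions.** Put $k_i=k-W_i$. By (6.2), $K_f$ is bounded on $B$. So the wells with $k_i<0$ contribute $o(\lambda^k)$ to (6.3). It remains to show that, for $k_i\ge0$ and uniformly in $x\in B^i$,
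$$K_f(x)=\lambda^{k_i}\big(\mathbf C_i^{(k_i)}(f)+o(1)\big).\tag{6.5}$$
For $k_i=0$, this follows from (6.2) and the convergence $X_h\to m_i$ in probability.

Let $k_i\ge1$. The assumption on $f$ says that $\mathcal J_l(F)\ge k-W_l$ for all $l$. For $l\ne i$, (6.1) then gives $J_{il}+\mathcal J_l(F)\ge k_i+J_l>k_i$. Thus Lemma 5.5(b) applies with $k_i$ in place of $k$.

Up to an error $o(\lambda^{k_i})$, we may restrict to tame runs with at most $k_i$ big steps by time $\bar n$. On such a run, $f(X_{lh})\ne0$ requires exactly $k_i$ big steps by time $lh$. As in the proof of Lemma 5.5, the run must also avoid $B$ from the first big step until time $lh$.

By (T2), all big steps then lie within $k_i\ell$ of $lh$. If $l\ge2$, the first block is quiet and $\rho^*=h$. So only the term $l=1$ contributes, and
$$K_f(x)=(1+o(1))\,p_\delta^{k_i}\sum_{g_1,\dots,g_{k_i}<2\ell}\mathbf Ef(X^g)+o(\lambda^{k_i}),$$
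where $g_0$ is chosen to make the total length $h$. Lemma 5.5(b) gives (6.5). Together with (6.3) and (6.4), this proves (3.1). ∎

## 7 Proofs of the Corollaries

*Proof of Corollary 3.3.* By Lemma 5.7,
$$(\mathrm{Id}+\eta Q_\lambda)^n=P_\infty+\sum_l(\mathrm{Id}+\eta\lambda^lA_l)^nP_l.$$
The $l$th term tends to $P_l(0)$ if $n\eta\lambda^l\to0$, and to $e^{tA_l(0)}P_l(0)$ if $n\eta\lambda^l\to t$. By (5.7), it tends to $0$ if $n\eta\lambda^l\to\infty$. The limit is therefore $\mathsf p_t=\Pi_k+e^{tA_k(0)}P_k(0)$ in (a), and $\Pi_k$ in (b). Lemma 5.7(c) gives the Laplace transform, and Theorem 3.1 transfers both limits to $X$. ∎

*Proof of Corollary 3.4.* For large $n$ the increments of $1/\eta_n$ are bounded, so $\sum_n\eta_n=\infty$. Let $k$ be the largest integer in $\{0,\dots,k^*\}$ with $\sum_n\eta_n\lambda_n^k=\infty$.

For $1\le l\le k$, (5.8) gives $\limsup_{t\to\infty}v_n^{(l)}\le C\sum_{s>n}|\lambda_s-\lambda_{s-1}|$. For $k<l\le k^*$ and for $l=\infty$,
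$$|P_l(\lambda_n)u_n-P_l(\lambda_t)f|\le C\sum_{s>n}\big(\eta_s\lambda_s^l+|\lambda_s-\lambda_{s-1}|\big),$$
where $\lambda_s^\infty=0$. Both bounds tend to $0$ as $n\to\infty$. Hence $\lim_n\limsup_t\|p_{n,t}-\Pi_k\|=0$.

By (5.3), $\sup_n\mathbf EV(X_n)<\infty$. Lemma 5.4 then shows that $\min_j|X_n-m_j|\to0$ in probability. Let $\mu_n(j)=\mathbf P(X_n\in I_j)$. Theorem 3.1, applied from time $n$, gives
$$\lim_{n\to\infty}\limsup_{t\to\infty}|\mu_t-\mu_n\Pi_k|=0.$$
So $(\mu_t)$ is a Cauchy sequence, and its limit satisfies $\mu=\mu\Pi_k$.

If $k=k^*$, all rows of $\Pi_k$ give the law $\pi^0$, so this is the limit. If $k<k^*$, then $\Pi_k$ has rank at least two, so two of its rows differ. For the process started at $m_i$ at time $n$, the limit law tends to row $i$ of $\Pi_k$ as $n\to\infty$. The limit therefore depends on the initial condition. ∎

*Proof of Corollary 3.6.* (a) By (6.1), $W_i+J_i$ does not increase along typical edges. Both claims follow, because $\min_iW_i=0$.

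(b) The function $x\mapsto\int_0^{x_1}\mathbb 1\{U_1'(v)>0\}\,dv$ is $1$-Lipschitz and does not increase along the flow. Hence $bJ_{ij}\ge\sum_{i\le l<j}r_l^+$ for $i<j$. Jumping without waiting gives $bJ_{l,l+1}\le r_l^++b$. The symmetric bounds hold for moves to the left.

Since $b<\min_lr_l^\pm$, it follows that all neighboring pairs are edges, and that typical edges join only neighbors. Irreducibility of the typical graph then requires $J_{i,i-1}=J_{i,i+1}$ for $1<i<N$. This proves the second claim.

A tree rooted at $i$ must cross every barrier in the direction of $i$. The tree of neighboring edges crosses each barrier once. Therefore
$$0\le bJ_i^\circ-\Big(\sum_{l<i}r_l^++\sum_{l\ge i}r_l^-\Big)\le(N-1)b.$$
The bracket equals $\Xi_i+\sum_lr_l^-$, which proves the first claim.

(c) Let $\varpi_i=r_{i-1}^-\wedge r_i^+$, omitting the missing term when $i=1$ or $i=N$. Almost surely, for small $b$, the widest well is the unique maximizer of $\varpi$ and the selected well is the unique minimizer of $\Xi$.

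The sequence $\Xi$ is a symmetric random walk with steps in $[-1,1]$. If $i$ minimizes it, then $\Xi_j-\Xi_{i+1}\ge-1$ for all $j>i$, and $\Xi_j-\Xi_{i-1}\ge-1$ for all $j<i$. These two events and $\varpi_i$ are independent.

By Sparre Andersen's theorem [5, §XII.7], the walk stays positive for $n$ steps with probability $O(n^{-1/2})$. The same bound holds for staying above $-1$, as one sees by prefixing two steps larger than $1/2$. For $\epsilon\in(0,1)$, the probability in question is therefore at most
$$\mathbf P\big(\max_i\varpi_i\le2-\epsilon\big)+\sum_{i=1}^N\frac{C\epsilon}{\sqrt{i(N+1-i)}}\le o(1)+C\epsilon.$$
Let $N\to\infty$ and then $\epsilon\to0$. ∎
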